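\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, a4wide, xcolor, hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}{Observation}

\definecolor{darkblue}{rgb}{0,0,0.7}
\hypersetup{colorlinks=true, citecolor=darkblue, linkcolor=darkblue}
\newcommand{\defn}[1]{\textsl{\color{darkblue} #1}}
\newcommand{\fork}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\polylog}{polylog}

\title{Biclique Covers of Semilinear and Terrain-like Graphs without Recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Cardinal and Yuditsky (\textit{ESA}, 2025) proved that semilinear graphs on $n$ vertices have biclique covers of size $O(n\polylog n)$. We give a direct proof that takes a few lines. We write the relevant numbers in binary and label each edge by the places where they first differ. The edges with a given label then form a biclique. The proof needs no normal form, no auxiliary class of graphs and no induction, and it yields a partition rather than a cover.

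For graphs defined by $t$ linear functions, the same labels give covers of size $O(n\log^t n)$, which we show to be optimal. They also reprove the $O(n\log^3 n)$ bound for terrain-like graphs. A refinement lowers this to the optimal $O(n\log^2 n)$, answering a question of Cardinal and Yuditsky.
\end{abstract}

\tableofcontents

\section{Introduction}

A \defn{biclique} of a graph $G$ is given by two disjoint vertex sets $A$ and $B$ such that every vertex of $A$ is adjacent to every vertex of $B$. A family of bicliques is a \defn{biclique cover} if each edge of $G$ belongs to at least one of them, and a \defn{biclique partition} if each edge belongs to exactly one. Its \defn{size} is the sum of $|A|+|B|$ over its members. A small cover can stand in for the edge list in several graph algorithms, as shown by Feder and Motwani~\cite{FM95}.

Cardinal and Yuditsky~\cite{CY25} proved that every semilinear graph of constant complexity has a biclique cover of size $O(n\polylog n)$, where $n$ is the number of vertices. This covers interval graphs, permutation graphs and graphs of bounded boxicity, among others. The purpose of this note is to give a simpler proof of their theorem.

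\subsection{Our results}

Our main contribution is the proof of Theorem~\ref{thm:semilinear}, which defines the bicliques in one step. Each pair of vertices receives a label with three properties: the label decides adjacency, the pairs with a given label form a Cartesian product, and each vertex sees few labels. All three can be read off from the way two integers are compared in binary. The conclusion is a little stronger than what is proved in~\cite{CY25}: we obtain a partition, and every single vertex lies in $O(\polylog n)$ bicliques.

The rest of the note is not needed for that proof, but shows that nothing is lost by the simplification. For semilinear graphs of complexity $t\ge 1$, the labels give covers of size $O(n\log^t n)$. For terrain-like graphs, they give a short proof of the $O(n\log^3 n)$ bound of~\cite{CY25}, and then covers of size $O(n\log^2 n)$, whose existence was left open there. Finally, we show that the bounds $O(n\log^t n)$ and $O(n\log^2 n)$ are both tight.

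\subsection{Background}

\subsubsection{Earlier proofs}

Semilinear graphs come from the work of Basit, Chernikov, Starchenko, Tao, and Tran~\cite{BCSTT21} on Zarankiewicz's problem. The proof in~\cite{CY25} has three stages. A normal form of Tomon~\cite{T23} first turns the defining formula into a disjunction of conjunctions of strict inequalities. A recursive bisection of the vertex set then reduces each conjunction to comparability bigraphs of bounded dimension. These are handled by an induction on the dimension, each step of which is another recursion around a median hyperplane.

Later work uses similar tools. Cardinal and Sharir~\cite{CS26} obtain short adjacency labels for semilinear graphs from the decomposition into comparability graphs, by storing ranks of coordinates. Gou, Mirabi, Mittal, Tran, and Yang~\cite{GMMTY26} extend the Zarankiewicz bound to a model-theoretic setting, adjoining one relation at a time by means of balanced interval trees. Cardinal, McCarty, and Yuditsky~\cite{CMY26} build biclique partitions from dyadic intervals of a single vertex ordering, which gives near-linear size for classes of linear neighborhood complexity.

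\subsubsection{Binary prefixes}

The device we use is classical. Comparing two integers reduces to testing prefixes for equality, as in the protocol of Lin and Tzeng~\cite{LT05}. In communication complexity, equality tests correspond to blocky matrices, which are closed under entrywise products; see Hatami and Hatami~\cite{HH24}. Prefixes of ranks are also the nodes of a range tree~\cite{B80}, so our bicliques are of the same dyadic kind as those produced by divide-and-conquer. What is simpler is the argument. We classify all pairs of vertices at once, without looking at the defining formula. Negations, disjunctions and ties then need no treatment, and the three stages above are not needed.

\subsection{Plan of the paper}

Section~\ref{sec:words} records three facts about binary words, from which Section~\ref{sec:semilinear} derives the main theorem. Section~\ref{sec:terrain} deals with terrain-like graphs, and Section~\ref{sec:lb} with lower bounds.

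\section{Comparing binary words}
\label{sec:words}

Throughout, $k=\lceil\log_2 (2n)\rceil$, and the integers $0,\ldots,2^k-1$ are written as words of $k$ bits, most significant bit first. The \defn{fork} $\fork{x}{y}$ of two such words is the ordered pair obtained by cutting both just after the first position where they differ. If $x=y$, nothing is cut. For instance, $\fork{01101}{01011}=(011,010)$.

\begin{observation}
\label{obs:fork}
Forks have the following properties.
\begin{enumerate}
\item[(a)] The fork $\fork{x}{y}$ determines whether $x<y$, $x=y$, or $x>y$.
\item[(b)] If $(p,q)$ is a fork, then $\fork{x}{y}=(p,q)$ exactly when $x$ begins with $p$ and $y$ begins with $q$.
\item[(c)] When one of $x,y$ is fixed, $\fork{x}{y}$ takes at most $k+1$ values.
\end{enumerate}
\end{observation}

Indeed, a fork is either $(w0,w1)$ or $(w1,w0)$ for some word $w$, or a pair of equal words of length $k$. These cases mean $x<y$, $x>y$ and $x=y$ respectively, and (b) is clear in each of them. For (c), there is one fork for each of the $k$ positions of the first difference, and one for equality.

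\section{Semilinear graphs}
\label{sec:semilinear}

A graph $G=(V,E)$ is \defn{semilinear of complexity $t$} if there are a map $\varphi:V\to\mathbb{R}^d$, linear functions $f_1,\ldots,f_t:\mathbb{R}^d\times\mathbb{R}^d\to\mathbb{R}$ (constant terms are allowed), and a Boolean condition $\Phi$ on $t$ signs in $\{-,0,+\}$, with the following property. Two distinct vertices $u,v$ are adjacent if and only if the signs of the numbers $f_i(\varphi(u),\varphi(v))$ satisfy $\Phi$.

\begin{theorem}
\label{thm:semilinear}
Every semilinear graph of complexity $t$ on $n$ vertices has a biclique partition in which each vertex lies in at most $2(k+1)^{t+1}$ bicliques. For constant $t$, its size is therefore $O(n\log^{t+1} n)$.
\end{theorem}

\begin{proof}
By linearity, $f_i(\varphi(u),\varphi(v))=a_i(u)-b_i(v)$ for some functions $a_i,b_i:V\to\mathbb{R}$. For each $i$, replace the at most $2n$ distinct values of $a_i$ and $b_i$ by their ranks $0,1,2,\ldots$ in increasing order. This changes no sign, and makes all values $k$-bit words. Let $a_0=b_0$ number the vertices from $0$ to $n-1$, and call $(u,v)$ an \defn{arc} if $uv\in E$ and $a_0(u)<a_0(v)$. Give every pair $(u,v)\in V\times V$ the label
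\[
\bigl(\fork{a_0(u)}{b_0(v)},\ \fork{a_1(u)}{b_1(v)},\ \ldots,\ \fork{a_t(u)}{b_t(v)}\bigr).
\]

By (a), the label of a pair determines whether it is an arc. By (b), the pairs with a given label form a product $A\times B$. Hence the label of any arc defines a biclique, the sets $A$ and $B$ being disjoint because no pair $(u,u)$ is an arc. Each edge gives exactly one arc, so these bicliques partition $E$. By (c), a vertex belongs to at most $(k+1)^{t+1}$ of the sets $A$, and to at most as many of the sets $B$.
\end{proof}

The proof is also an algorithm. Given the points $\varphi(v)$, compute the ranks by sorting. Let each vertex list its $(k+1)^{t+1}$ possible labels for each of the two sides, and keep those whose signs describe an arc. Sort these records by label, and discard the labels for which one side is empty. For constant $t$ this takes time $O(n\polylog n)$, which recovers the algorithmic statement of~\cite{CY25}.

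If a cover is enough, one logarithmic factor can be saved.

\begin{corollary}
\label{cor:cover}
For constant $t\ge1$, every semilinear graph of complexity $t$ on $n$ vertices has a biclique cover of size $O(n\log^t n)$.
\end{corollary}

\begin{proof}
Omit the fork of index $0$ from the labels, and keep the products $A\times B$ whose signs satisfy $\Phi$. Their pairs of distinct vertices give exactly the edges of $G$, and each vertex occurs in at most $2(k+1)^t$ of them. The set $C=A\cap B$ may now be nonempty. We cover the edges given by $A\times B$ with the bicliques $(A\setminus C,B)$ and $(C,B\setminus C)$, and the $k$ bicliques that split $C$ according to one bit of $a_0$. A vertex $u$ belongs to $C$ only for the label of $(u,u)$. It therefore lies in at most $4(k+1)^t+k$ bicliques in total.
\end{proof}

This argument does not require the condition $\Phi$ to be symmetric in $u$ and $v$: it covers the pairs that satisfy $\Phi$ in at least one of the two orders. So if $G$ is given by a disjunction of $\ell$ conjunctions of $t$ inequalities each, we can treat the conjunctions separately and get size $O(\ell n\log^t n)$. The proof in~\cite{CY25} gives $O(\ell n\log^{t+1}n)$ in this setting.

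\section{Terrain-like graphs}
\label{sec:terrain}

A graph on the vertex set $\{0,\ldots,n-1\}$ is \defn{terrain-like}, or \defn{capped}, if it has the \defn{$X$-property}: whenever $u<y<x<v$ and both $ux$ and $yv$ are edges, $uv$ is an edge too. We view the vertices as $k$-bit words, and always write an edge $uv$ with $u<v$. We begin with the bound of Cardinal and Yuditsky. The criterion~\eqref{eq:criterion} below is due to them~\cite{CY25}, and we include its short proof.

\begin{theorem}
\label{thm:capped3}
Every capped graph on $n$ vertices has a biclique partition of size $O(n\log^3 n)$.
\end{theorem}

\begin{proof}
For a word $w$ of length less than $k$, let $L_w$ and $R_w$ be the sets of vertices that begin with $w0$ and $w1$, respectively. Let $a_w(u)$ be the smallest neighbor in $R_w$ of a vertex $u\in L_w$, and let $b_w(v)$ be the largest neighbor in $L_w$ of a vertex $v\in R_w$. Whenever both exist,
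\begin{equation}
\label{eq:criterion}
uv\in E \iff u\le b_w(v) \text{ and } a_w(u)\le v.
\end{equation}
The forward implication holds by definition, and so does the converse if either inequality is an equality. Otherwise $u<b_w(v)<a_w(u)<v$, and the $X$-property applies.

Give each edge $uv$ the label
\[
\bigl(w,\ \fork{u}{b_w(v)},\ \fork{a_w(u)}{v}\bigr),
\]
where $w$ is the longest common prefix of $u$ and $v$. If $uv$ and $u'v'$ have the same label, then $uv'$ is an edge with that label too, by (b), (a) and~\eqref{eq:criterion}. So the edges with a given label form a biclique. For a fixed vertex there are $k$ choices of $w$. Each of them fixes the side of the vertex and one word in each fork, so by (c) the vertex sees at most $k(k+1)^2$ labels.
\end{proof}

To save a logarithmic factor, we show that one of the three entries of a label can always be dispensed with.

\begin{theorem}
\label{thm:capped2}
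Every capped graph on $n$ vertices has a biclique cover of size $O(n\log^2 n)$.
\end{theorem}

\begin{proof}
We keep the above notation. Let $h(x,y)$ be the length of the longest common prefix of $x$ and $y$; it is determined by $\fork{x}{y}$. An edge $uv$ with longest common prefix $w$ is \defn{left-forced} if $u$ has a neighbor $x>u$ with
\[
|w|<h(u,x)<h(u,b_w(v)).
\]
It is \defn{right-forced} if $v$ has a neighbor $y<v$ with $|w|<h(y,v)<h(a_w(u),v)$.

Group the left-forced edges by the shorter label $(w,\fork{u}{b_w(v)})$. We claim that if $uv$ and $u'v'$ are in the same group, then $uv'$ is an edge. Let $x$ be a neighbor of $u$ as above, and put $b=b_w(v')$. By (b), $\fork{u}{b}=\fork{u}{b_w(v)}$, so $u\le b$ and $h(u,x)<h(u,b)$. Thus $b$ agrees with $u$ up to and including the first position where $u$ and $x$ differ, and hence $b<x$. Moreover $x\in L_w$, since $h(u,x)>|w|$. We conclude that $u\le b<x<v'$, where $ux$ and $bv'$ are edges. Either $u=b$ or the $X$-property applies, and the claim follows.

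Consequently, the left and right endpoints of the edges in a group are the two sides of a biclique. By (c), a vertex lies in at most $k(k+1)$ of these bicliques. The right-forced edges are covered symmetrically, using the labels $(w,\fork{a_w(u)}{v})$.

Group the remaining edges by their full label. By the proof of Theorem~\ref{thm:capped3}, the endpoints in each group again span a biclique. Fix a vertex $u$, and let $S$ be the set of values $h(u,x)$ over all neighbors $x>u$. For a remaining edge $uv$, we have $|w|=h(u,v)\in S$. Also $|w|<h(u,b_w(v))$, because $u$ and $b_w(v)$ both lie in $L_w$. As $uv$ is not left-forced, $|w|$ is the largest element of $S$ smaller than $h(u,b_w(v))$. So the fork $\fork{u}{b_w(v)}$, for which there are at most $k+1$ choices, determines $w$ and hence $a_w(u)$. This leaves at most $k+1$ choices for the other fork. Thus $u$ is a left endpoint in at most $(k+1)^2$ groups, and the same bound holds for right endpoints by symmetry.

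Altogether, each vertex lies in at most $4(k+1)^2$ bicliques.
\end{proof}

\section{Lower bounds}
\label{sec:lb}

Write $[m]=\{1,\ldots,m\}$. Let $D_t(m)$ be the bipartite graph on two copies $X$ and $Y$ of $[m]^t$, in which $x\in X$ and $y\in Y$ are adjacent when $x_i\le y_i$ for all $i$. Its biadjacency matrix is a Kronecker power of a triangular matrix. The case $t=1$ of the next lemma is classical. Chistikov, Iv\'an, Lubiw, and Shallit~\cite{CILS17} prove that case for fractional covers and study Kronecker products by the same means; see also Ye~\cite{Y26}. We follow this weighting approach, with the estimate taken from the standard proof of Hilbert's inequality~\cite[Chapter IX]{HLP52}.

\begin{lemma}
\label{lem:dominance}
For constant $t\ge1$, every biclique cover of $D_t(m)$ has size $\Omega(m^t\log^t m)$.
\end{lemma}

\begin{proof}
Give the edge $xy$ the weight $\omega(x,y)=\prod_{i}(y_i-x_i+2)^{-1}$. The total weight is
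\[
\Bigl(\sum_{j=0}^{m-1}\frac{m-j}{j+2}\Bigr)^t=\Omega(m^t\log^t m).
\]
It suffices to show that a biclique with nonempty sides $A\subseteq X$ and $B\subseteq Y$ has weight at most $\pi^t(|A|+|B|)/2$.

Let $z$ be the coordinatewise maximum of $A$. For $x\in A$ and $y\in B$, the numbers $\alpha_i=z_i-x_i+1$ and $\beta_i=y_i-z_i+1$ are positive integers. Since $\rho+1/\rho\ge2$ for all $\rho>0$,
\[
2\,\omega(x,y)\le\prod_i\frac{\sqrt{\alpha_i/\beta_i}}{\alpha_i+\beta_i}+\prod_i\frac{\sqrt{\beta_i/\alpha_i}}{\alpha_i+\beta_i}.
\]
For every $\alpha>0$, the summand below is decreasing in $\beta$, so
\[
\sum_{\beta=1}^{\infty}\frac{\sqrt{\alpha/\beta}}{\alpha+\beta}\le\int_0^\infty\frac{\sqrt{\alpha/\beta}}{\alpha+\beta}\,d\beta=\pi.
\]
Hence, for fixed $x$, the first product sums to at most $\pi^t$ over $y\in B$. Likewise, for fixed $y$, the second sums to at most $\pi^t$ over $x\in A$. Adding up gives the required bound.
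\end{proof}

\begin{theorem}
\label{thm:lb}
For every constant $t\ge1$ and infinitely many $n$, some semilinear graph of complexity $t$ on $n$ vertices has only biclique covers of size $\Omega(n\log^t n)$. For infinitely many $n$, some capped graph on $n$ vertices has only biclique covers of size $\Omega(n\log^2 n)$.
\end{theorem}

\begin{proof}
Let $G$ be obtained from $D_t(m)$ by making $Y$ a clique, so that $n=2m^t$. Put $\varphi(x)=x$ on $X$ and $\varphi(y)=-y$ on $Y$. Distinct vertices $u,v$ are adjacent exactly when $\varphi(u)_i+\varphi(v)_i\le0$ for all $i$, so $G$ is semilinear of complexity $t$. Replacing each biclique $(A,B)$ in a cover of $G$ by $(A\cap X,B\cap Y)$ and $(B\cap X,A\cap Y)$ gives a cover of $D_t(m)$ that is no larger. Lemma~\ref{lem:dominance} now applies.

For the second statement, it is enough to show that $D_2(m)$ is capped. List $X$ by first coordinate, followed by $Y$ by second coordinate, breaking ties arbitrarily. Suppose that $x,x',y,y'$ occur in this order and that $xy$ and $x'y'$ are edges. Then $x,x'\in X$ and $y,y'\in Y$, and we have $x_1\le x'_1\le y'_1$ and $x_2\le y_2\le y'_2$. So $xy'$ is an edge.
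\end{proof}

The graph $G$ above is the intersection graph of the points $x\in X$ and the boxes $\prod_i[0,y_i]$, $y\in Y$, in $\mathbb{R}^t$. Hence the bound $O(n\log^t n)$ for graphs of boxicity $t$, presented in~\cite{CY25}, is tight as well. The lower bound given there was $\Omega(n(\log n/\log\log n)^{t-2})$.

\section{Open questions}

The bicliques in Theorem~\ref{thm:capped2} may overlap, for instance on edges that are both left-forced and right-forced. Do capped graphs have biclique \emph{partitions} of size $O(n\log^2 n)$? One may also ask whether the same shortening of labels applies to visibility graphs of simple polygons, for which Agarwal, Alon, Aronov, and Suri~\cite{AAAS94} gave covers of size $O(n\log^3 n)$.

\end{document}
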